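\documentclass[aps,a4paper]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\Dv}{\mathbf{D}}
\newcommand{\p}{\partial}

\begin{document}

\title{Classification of self-dual Maxwell-Chern-Simons-Higgs models with nonminimal coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the generalized Maxwell-Chern-Simons-Higgs models with nonminimal coupling and no neutral field that support a continuum of stressless multivortices. No ansatz is imposed on the fields. For analytic couplings and a nondegenerate vacuum, the stressless condition fixes the potential and leaves exactly three classes. Two of them were found by Andrade, Bazeia, Marques and Menezes. The third is new, contains two free functions, and is obtained in closed parametric form. In all three classes we prove that vortices exist with arbitrary positions and positive winding numbers. We also show that the first order vortices can invert the magnetic flux only if the effective Maxwell term cancels, whereas in the new class the electric field can reverse any prescribed number of times.
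\end{abstract}

\maketitle

\section{Introduction}

Relativistic vortices are planar solitons that carry quantized magnetic flux. They were obtained in the Maxwell-Higgs model in Ref.~\cite{NO}. For a special potential they solve first order equations, which follow either from a bound on the energy \cite{bogo} or from the vanishing of the stress tensor \cite{dVS}; see also Refs.~\cite{MS,general}. The vortices then exert no static force on each other and can be placed anywhere in the plane \cite{taubes}. The same happens for the charged vortices of the Chern-Simons-Higgs model \cite{HKP,JW,wang,SY}.

When the Maxwell and Chern-Simons terms are both present \cite{PK}, first order equations are usually obtained by adding a neutral field \cite{LLM}. Torres \cite{torres} and Ghosh \cite{ghosh} avoided this field by means of an anomalous magnetic moment. Andrade, Bazeia, Marques and Menezes \cite{ABMM} then considered a model with three functions of the scalar field: $P$ in the Maxwell term, $G$ in the nonminimal coupling and $M$ in the scalar kinetic term. They found a first order formalism under either of two algebraic constraints. They computed rotationally symmetric solutions numerically, and observed an inversion of the magnetic flux under the second constraint.

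Later, a minimally coupled model without the neutral field was found in Ref.~\cite{ABLMM}. It was recovered in Ref.~\cite{FPGA}, where the minimally coupled, rotationally symmetric problem was analyzed with a BPS Lagrangian of prescribed form. A nonminimal $CP^1$ model was studied recently in Ref.~\cite{LCV}. These works start from an assumed relation between the fields, or an assumed form of the bound. They leave open whether other first order formalisms exist, and whether flux inversion is compatible with a true Maxwell term.

In this paper we answer both questions. The model and the assumptions are presented in Sec.~\ref{model}. In Sec.~\ref{procedure} we derive from the stressless condition alone a constraint that the couplings must obey. In Sec.~\ref{bound} we show that it is also sufficient, by establishing the energy bound and the existence of all the multivortices. The two cases of Ref.~\cite{ABMM} are located within the classification in Secs.~\ref{first} and \ref{second}; we also show that the model of Ref.~\cite{ABLMM} is equivalent to a member of the first one. The remaining case, which to our knowledge has not appeared before, is solved and illustrated in Sec.~\ref{third}. We conclude in Sec.~\ref{end}.

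\section{The model}\label{model}

We use the Lagrange density and the conventions of Ref.~\cite{ABMM}, with the charge and the magnetic moment constant absorbed in the other quantities:
\be\label{lag}
{\cal L}=-\frac{P}{4}F_{\mu\nu}F^{\mu\nu}+\frac{\kappa}{4}\epsilon^{\lambda\mu\nu}A_\lambda F_{\mu\nu}+M\,\overline{{\cal D}_\mu\varphi}\,{\cal D}^\mu\varphi-V .
\ee
Here ${\cal D}_\mu=\p_\mu+iA_\mu-iGF_\mu$, $F^\mu=\frac12\epsilon^{\mu\nu\lambda}F_{\nu\lambda}$, $\kappa\neq0$, and $P,G,M,V$ are functions of $g=|\varphi|$. A subscript $g$ denotes a derivative. It is convenient to define
\be\label{NsZ}
N=g^2M,\qquad s=-2NG,\qquad Z=P-2NG^2=P-\frac{s^2}{2N}.
\ee
On expanding the covariant derivative, one finds that the coefficient of $-F_{\mu\nu}F^{\mu\nu}/4$ is $Z$. So it is $Z$, rather than $P$, that measures the Maxwell term.

Away from the zeros of $\varphi=ge^{i\Lambda}$ we use the gauge invariant fields
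\be
h=A_0+\p_t\Lambda,\qquad \al=\hat z\times(\mathbf{A}-\nabla\Lambda),\qquad B=-\nabla\cdot\al,
\ee
where $B$ is the magnetic field. For the usual rotationally symmetric fields, $\al=a(r)\hat r/r$. With $\Ev$ the electric field, we also introduce
\be
\Dv=Z\Ev+s\al,\qquad H=ZB+sh .
\ee
For static fields $\Ev=-\nabla h$, and the equations of motion are
\begin{subequations}\label{eom}
\begin{align}
&\nabla\cdot\Dv=(\kappa+s)B-2Nh,\label{gauss}\\
&\nabla H+(\kappa+s)\nabla h+2N\al=0,\label{ampere}\\
&2\nabla\cdot(M\nabla g)-M_g|\nabla g|^2+\tfrac12Z_g\left(|\nabla h|^2-B^2\right)+N_g\left(h^2-|\al|^2\right)-s_g\left(\al\cdot\nabla h+hB\right)-V_g=0.\label{scalar}
\end{align}
\end{subequations}
Gauss' law \eqref{gauss} also holds for time dependent fields, and gives the charge density $J_0=\nabla\cdot\Dv-\kappa B$. The equations are invariant under charge conjugation, $(\al,h)\to(-\al,-h)$.

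The energy density is
\be\label{rho}
\rho=\tfrac12Z\left(|\Ev|^2+B^2\right)+M\left((\p_tg)^2+|\nabla g|^2\right)+N\left(h^2+|\al|^2\right)+V .
\ee
The static stress tensor is $T_{ij}=-2\Gamma_{ij}+\delta_{ij}(\Gamma_{kk}+U)$, where
\be
\Gamma_{ij}=\tfrac12Z\,\p_ih\,\p_jh+N\alpha_i\alpha_j-M\,\p_ig\,\p_jg,\qquad U=\tfrac12ZB^2+Nh^2-V .
\ee
Thus a configuration is stressless if and only if, for some function $\lambda(x)$,
\be\label{stressless}
\Gamma_{ij}=\lambda\,\delta_{ij},\qquad U=0 .
\ee
We will use momentum conservation in the following form: if Eqs.~\eqref{gauss} and \eqref{ampere} hold, then $\p_jT_{ij}$ equals $\p_ig$ times the left side of Eq.~\eqref{scalar}.

Let $v>0$ be the vacuum value of $g$. Away from its zeros, we let $g$ take values in an interval $I=(0,g_m)$, with $v\le g_m\le\infty$. We assume the following throughout.
\begin{itemize}
\item[(A1)] The functions $P,G,M,V$ are real analytic on $I\cup\{v\}$, $M>0$ there, and $V(v)=0$.
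\item[(A2)] $M$ is bounded on $(0,v)$. Either $Z>0$ on $I$ and $P/Z$ is bounded on $(0,v)$, or $Z\equiv0$ and $G$ is bounded on $(0,v)$.
\end{itemize}
The condition $Z\geq0$ is needed for the energy \eqref{rho} to be bounded below. We allow $P$ to diverge at $g=0$, as it does in Refs.~\cite{LN,ABMM,ABLMM}.

By a \emph{vortex} we mean a static solution such that $g$ is continuous, tends to $v$ at infinity, and vanishes at a finite nonempty set of points $x_j$, with winding numbers $n_j\neq0$. The fields are smooth on the complement $\Omega$ of these points. As $r_j=|x-x_j|\to0$, we require
\be\label{core}
\al=O(1/r_j),\qquad \oint\al\cdot\hat r_j\,dl\to2\pi n_j,\qquad \Dv=o(1/r_j).
\ee
The first two conditions express the regularity of the gauge field. The last one excludes external point charges at the zeros; we comment on dropping it in Sec.~\ref{first}. We write $n=\sum_jn_j$.

We call the model \emph{self-dual} if it has uncountably many stressless vortices, each with at least two distinct zeros, whose profiles $g$ are pairwise unrelated by isometries of the plane. It suffices, for instance, that two vortices can rest without stress at every separation in some interval. The definition does not presuppose any first order equation.

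\section{First Order Formalism}

For $Z>0$, we define
\be\label{YK}
Y(g)=2\int_g^v d\bar g\,\bar gM\sqrt{\frac PZ},\qquad K(g)=(\kappa+s)^2+2NZ=\kappa^2+2N(P-2\kappa G).
\ee
For $Z\equiv0$, we define $f=1+2s/\kappa$. The result to be proved in this section is the following.

\medskip
\noindent\emph{Under (A1) and (A2), a model with $Z>0$ is self-dual if and only if}
\be\label{main}
V=\frac{NY^2}{K}\qquad\text{and}\qquad P\,\frac{d}{dg}\left(\frac{(\kappa+s)Y}{K}\right)=G\,\frac{dY}{dg}.
\ee
\emph{A model with $Z\equiv0$ is self-dual if and only if, on $(0,v]$,}
\be\label{main2}
f>0\qquad\text{and}\qquad V=\frac{4N}{\kappa^2f}\left(\int_g^vd\bar g\,\frac{\bar gM}{\sqrt f}\right)^2 .
\ee
\emph{Every self-dual model has a stressless vortex of finite energy for each choice of distinct points $x_j$ and positive integers $n_j$.}
\medskip

We take $Z>0$ in all the subsections below except Sec.~\ref{second}. Two consequences of (A2) will be needed. First, $P/Z\ge1$ is a bounded quotient of functions analytic at $v$, so $P/Z$ and $Y$ are analytic at $v$. Second, if $P/Z\le C$, then Eq.~\eqref{NsZ} gives $2NZ\geq s^2/C$. The Cauchy-Schwarz inequality then yields
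\be\label{Kbound}
K\ge(\kappa+s)^2+\frac{s^2}{C}\ge\frac{\kappa^2}{1+C}\qquad\text{on }(0,v].
\ee

\subsection{GENERAL PROCEDURE}\label{procedure}

We first show that Eqs.~\eqref{main} are necessary. Given a stressless vortex, consider the map $\Psi=(g,h,H)$ from $\Omega$ to $I\times\mathbb{R}^2$. On the target we have the function $B=(H-sh)/Z$, and we define the one-form and the Lorentzian metric
\be
\omega=-\frac{dH+(\kappa+s)\,dh}{2N},\qquad \gamma=\tfrac12Z\,dh^2+N\omega^2-M\,dg^2 .
\ee
These objects depend only on the model. Amp\`ere's law \eqref{ampere} says that $\al=\Psi^*\omega$, and hence $\Gamma=\Psi^*\gamma$.

Equations \eqref{gauss} and \eqref{scalar}, together with the divergence of Eq.~\eqref{ampere}, can be solved for the Laplacians. They take the form $\nabla^2\Psi={\cal F}(\Psi,\nabla\Psi)$, with ${\cal F}$ analytic. Smooth solutions of an analytic elliptic system are real analytic \cite{morrey}. So $\Psi$ and $\al$ are analytic on the connected set $\Omega$. We now distinguish two possibilities for the rank of $d\Psi$.

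\emph{Rank two.} Suppose that $d\Psi$ has rank two on a disc. Then $B$ does not vanish identically there. Otherwise $H=sh$ and $Nh^2=V$, so that $h$ and $H$ would be functions of $g$ on a smaller disc. Since $\p U/\p H=B$, the set
\be
S=\{U=0,\ B\neq0\}
\ee
is a smooth surface in the target, and $\Psi$ maps some disc diffeomorphically onto an open subset of $S$.

A Lorentzian metric in three dimensions cannot vanish on a plane, nor be negative definite on it. Hence $\lambda>0$ in Eq.~\eqref{stressless}, and $\Psi$ is conformal on this disc. In two dimensions this implies
\be
-B=\nabla\cdot\al=\lambda\,\mathrm{div}_S\,\omega,
\ee
where the last divergence is computed with the metric that $\gamma$ induces on $S$. Therefore $\Psi$ is an isometry from the Euclidean disc onto an open subset of $S$ with the metric $-(\mathrm{div}_S\,\omega/B)\,\gamma$. This metric does not depend on the solution.

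Suppose that the open subsets of $S$ obtained from two vortices overlap. Then $\Psi_2^{-1}\circ\Psi_1$ is a local isometry of the plane, so it coincides on some disc with a global isometry $R$. We get $g_1=g_2\circ R$ on that disc, and everywhere by analyticity. A surface contains at most countably many disjoint open sets. Thus, up to isometries, at most countably many profiles $g$ have rank two at some point.

\emph{Rank one.} It follows that a self-dual model has a stressless vortex with at least two zeros for which the rank is at most one everywhere. Choose a disc on which $\nabla g\neq0$. After shrinking it, $h$ and $H$ are functions of $g$, so $\al$ is a function of $g$ times $\nabla g$. By analyticity and Eq.~\eqref{core}, $\al$ cannot vanish on a disc. Shrinking again, we may write
\be
\al=\nabla u\neq0,\qquad g=g(u),\qquad h=\eta(u),\qquad B=b(u),\qquad \nabla^2u=-b(u).
\ee
From now on a prime denotes $d/du$. We have $\Dv=\nu\nabla u$, with $\nu=s-Z\eta'$, and Gauss' law becomes
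\be\label{gauss1}
\nu'\,|\nabla u|^2=(\kappa+s+\nu)\,b-2N\eta .
\ee

We claim that $\nu$ is constant. If not, both $|\nabla u|^2$ and $\nabla^2u$ are functions of $u$ on a smaller disc. This is the planar case of the isoparametric problem \cite{LC}, and the argument is short. Choose $\sigma(u)$ such that $|\nabla\sigma|=1$. The level curves of $\sigma$ are parallel, and their curvature $\nabla^2\sigma$ is constant along each of them. They are therefore arcs of concentric circles or parallel segments.

So the generator of a rotation or of a translation annihilates $g$ on a disc, and hence on all of $\Omega$. By continuity, the set of zeros is invariant under the corresponding one-parameter group. This is impossible for a finite set with two or more points, which proves the claim.

The relation $\Dv=\nu\al$, with $\nu$ constant, extends to $\Omega$ by analyticity, and Eq.~\eqref{core} gives $\nu=0$. This fact, Eq.~\eqref{gauss1} and Amp\`ere's law give
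\be\label{reduced}
Z\eta'=s,\qquad (\kappa+s)\,b=2N\eta,\qquad \left(Zb+(\kappa+s)\eta\right)'=-2N-s\eta'=-\frac{2NP}{Z}.
\ee
The matrix $\Gamma$ has rank at most one and is proportional to the identity, so it vanishes. Thus
\be\label{gprime}
Mg'^2=N+\tfrac12Z\eta'^2=\frac{NP}{Z}.
\ee
Using charge conjugation, we may take $g'=g\sqrt{P/Z}$.

The last of Eqs.~\eqref{reduced} now shows that $Zb+(\kappa+s)\eta=Y+c$, with $c$ constant. Solving this together with the second equation, we get $b=2N(Y+c)/K$ and $\eta=(\kappa+s)(Y+c)/K$. The condition $U=0$ becomes $V=N(Y+c)^2/K$. This identity holds on an interval of values of $g$, and extends to $I\cup\{v\}$ by analyticity. Since $V(v)=0$, we have $c=0$. So
\be\label{betau}
b=\frac{2NY}{K},\qquad \eta=\frac{(\kappa+s)Y}{K},\qquad u=-\int_g^v\frac{d\bar g}{\bar g}\sqrt{\frac ZP},
\ee
where we have fixed the additive constant in $u$. Finally, as $Y'=-2NP/Z$, the equation $Z\eta'=s$ is equivalent to $P\eta_g=GY_g$, which also extends by analyticity. This proves Eqs.~\eqref{main}.

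We have also shown that, apart from at most countably many profiles, every stressless vortex with two or more zeros obeys, up to charge conjugation, the first order equations
\be\label{fo}
\al=\nabla u(g),\qquad h=\eta(g),\qquad B=b(g).
\ee
For rotationally symmetric fields, they read
\be
\frac{dg}{dr}=\frac{ag}{r}\sqrt{\frac PZ},\qquad -\frac1r\frac{da}{dr}=\frac{2NY}{K},\qquad h=\frac{(\kappa+s)Y}{K}.
\ee

\subsection{ENERGY BOUND AND MULTIVORTICES}\label{bound}

We now assume Eqs.~\eqref{main} and define $b$, $\eta$ and $u$ by Eq.~\eqref{betau}. Then Eqs.~\eqref{reduced} and \eqref{gprime} hold identically, and
\be\label{YV}
Y=Zb+(\kappa+s)\eta,\qquad V=\tfrac12Zb^2+N\eta^2 .
\ee
By (A2) and Eq.~\eqref{Kbound}, $Y(0)$ is finite. Moreover, $b=O(g^2)$ at the core, and $|\eta|\le Y/\sqrt K$ is bounded on $(0,v)$.

Consider any configuration that obeys Gauss' law; it need not be static or symmetric. Let
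\be
\rho_0=M(\p_tg)^2+\tfrac12Z|\Ev+\nabla\eta|^2+\tfrac12Z(B-b)^2+N(h-\eta)^2+N|\al-\nabla u|^2 .
\ee
Expanding the squares and using Eqs.~\eqref{gprime} and \eqref{YV}, we find
\be
\rho-\rho_0=-Z\Ev\cdot\nabla\eta+ZbB+2N\eta h+2N\al\cdot\nabla u .
\ee
As in the Chern-Simons case \cite{HKP,JW}, we eliminate $2Nh$ with Gauss' law. Writing $Z\Ev=\Dv-s\al$, we get
\be
\rho-\rho_0=-\nabla\cdot(\eta\Dv)+YB+\al\cdot(s\nabla\eta+2N\nabla u).
\ee
The last bracket equals $-\nabla Y$ by Eq.~\eqref{reduced}, so
\be\label{identity}
\rho=\rho_0-\nabla\cdot\left(Y\al+\eta\Dv\right).
\ee
Suppose that Eq.~\eqref{core} holds and that $Y\al+\eta\Dv=o(1/r)$ at infinity. The divergence then contributes only at the zeros. Using charge conjugation for $n<0$, we obtain the bound on the energy
\be\label{EB}
{\cal E}\ \ge\ 2\pi|n|\,Y(0)=4\pi|n|\int_0^vdg\,gM\sqrt{\frac PZ}.
\ee
For $n>0$ it is saturated precisely when $\rho_0=0$, which gives Eqs.~\eqref{fo}.

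To construct the solutions, note that $u$ maps $(0,v]$ onto $(-\infty,0]$. Equations \eqref{fo} reduce to
\be\label{taubes}
\nabla^2u=-b(u)+2\pi\sum_jn_j\,\delta(x-x_j),\qquad u\to0\ \text{ as }|x|\to\infty .
\ee
The function $b$ is smooth and bounded on $(-\infty,0]$, and positive for $u<0$. Since $Y$ has a simple zero at $v$, we have $b(0)=0$ and $b'(0)<0$. We show that these properties alone guarantee a solution. The method is the variational one of Refs.~\cite{taubes,wang}; existence for particular generalized Chern-Simons nonlinearities is treated in Refs.~\cite{yang,han}.

Extend $b$ as an odd function, and let
\be\label{W}
W(u)=\int_u^0b(\bar u)\,d\bar u .
\ee
There are positive constants $c$ and $C$, whose values may change from line to line, such that
\be
|b(u)|\le C\min(|u|,1),\qquad c\min(u^2,1)\le W(u)\le Cu^2 .
\ee
Take $u_0=\sum_jn_j\chi_j\ln r_j$, where $\chi_j$ is a smooth radial cutoff equal to one near $x_j$. Then $k=2\pi\sum_jn_j\delta(x-x_j)-\nabla^2u_0$ is smooth and compactly supported. With $u=u_0+\psi$, Eq.~\eqref{taubes} is the Euler-Lagrange equation of
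\be
{\cal I}(\psi)=\int d^2x\left(\tfrac12|\nabla\psi|^2+W(u_0+\psi)+k\psi\right),\qquad \psi\in H^1(\mathbb{R}^2).
\ee

Put $T=\int\min(\psi^2,1)$ and $\zeta=\max(|\psi|-1,0)$. Since $u_0$ has compact support, $\int W(u_0+\psi)\geq cT-C$. The set where $\zeta>0$ has area at most $T$, so $\|\zeta\|_2\le T^{1/4}\|\zeta\|_4$. Ladyzhenskaya's inequality, $\|\zeta\|_4^2\le C\|\zeta\|_2\|\nabla\zeta\|_2$, then gives
\be
\|\zeta\|_4\le CT^{1/4}\|\nabla\psi\|_2,\qquad \|\psi\|_2\le T^{1/2}+\|\zeta\|_2\le T^{1/2}\left(1+C\|\nabla\psi\|_2\right).
\ee
It follows that
\be
\left|\int k\psi\right|\le\|k\|_1+\|k\|_{4/3}\|\zeta\|_4\le C+\tfrac14\|\nabla\psi\|_2^2+CT^{1/2}.
\ee
Hence ${\cal I}\ge\frac14\|\nabla\psi\|_2^2+cT-C$, and minimizing sequences are bounded in $H^1$. A subsequence converges weakly and almost everywhere. By Fatou's lemma, its limit $\psi$ is a minimizer.

The minimizer obeys $\nabla^2\psi=k-b(u)\in L^2\cap L^\infty$. So $\psi\in W^{2,p}$ for $2\le p<\infty$; in particular, $\psi$ is $C^1$ and tends to zero at infinity. At a positive maximum of $u$ we would have $\nabla^2u=-b(u)>0$. Thus $u\le0$, and $u<0$ by the strong maximum principle. The extension of $b$ therefore plays no role, and $u$ is smooth on $\Omega$. Comparison with $-Ce^{-\mu|x|}$, for $0<\mu^2<-b'(0)$, and interior estimates show that $u$ and $\nabla u$ decay exponentially.

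For a single zero, we may minimize among radial functions. The equation $(ru_r)_r=-rb<0$ and the decay at infinity then show that $u_r>0$.

With $\theta_j$ the polar angle about $x_j$, the fields are
\be
\varphi=g(u)\,e^{i\Lambda},\qquad \Lambda=\sum_jn_j\theta_j,\qquad \mathbf{A}=\nabla\Lambda-\hat z\times\nabla u,\qquad A_0=\eta(u).
\ee
The singularities cancel in $\mathbf{A}$, and $\Dv=0$, so Eq.~\eqref{core} holds. Equations \eqref{reduced} give Gauss' and Amp\`ere's laws, while Eqs.~\eqref{gprime} and \eqref{YV} give $T_{ij}=0$. By momentum conservation, Eq.~\eqref{scalar} holds wherever $\nabla g\neq0$. This set is dense in $\Omega$ because $\nabla^2u<0$, so Eq.~\eqref{scalar} holds on all of $\Omega$.

The solution saturates the bound \eqref{EB}, and has flux $\Phi=2\pi n$ and charge $Q=-\kappa\Phi$. Taking two zeros at any separation, we see that the model is self-dual. This completes the proof for $Z>0$.

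There is an immediate consequence for the magnetic field. Any vortex that obeys Eqs.~\eqref{fo} has $g<v$, by the maximum principle argument above, since $b<0$ for $g>v$. Therefore
\be\label{noinv}
B=\frac{2NY}{K}>0\qquad\text{on }\Omega .
\ee
\emph{If $Z>0$, the first order vortices never invert the magnetic flux, whatever the couplings and the positions of the zeros.}

\subsection{FIRST CASE}\label{first}

It remains to solve the constraint in Eq.~\eqref{main}. On the first order solutions, $H=Zb+s\eta=Y-\kappa\eta$ is a function of $u$. Equations \eqref{NsZ} and \eqref{reduced} give
\be\label{Heq}
H=(P-\kappa G)\,b,\qquad H'=-\frac{2N}{Z}(P-\kappa G)=-\frac{2N}{Zb}\,H .
\ee
This is a linear equation for $H$, with a regular coefficient on $0<g<v$. So $P-\kappa G$ either vanishes identically or has no zero in that interval.

If $P=\kappa G$, then $K=\kappa(\kappa+s)$ and $\eta=Y/\kappa$, and the constraint holds identically. Since now $Z/P=1+s/\kappa$, Eqs.~\eqref{main} and \eqref{fo} reproduce the potential and the first order equations of the first case of Ref.~\cite{ABMM}. The relation $J^\mu=\kappa F^\mu$, which was imposed there and in Refs.~\cite{torres,ghosh}, follows from $\Dv=0$ and $H=0$. Note that $\eta$ is monotonic, so the electric field of a rotationally symmetric vortex cannot reverse.

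If $P\neq\kappa G$, Eq.~\eqref{Heq} shows that $|H|$ increases towards the core. On the other hand, Eqs.~\eqref{reduced} and \eqref{Heq} imply
\be
(\kappa+s)H=(2NP+\kappa s)\,\eta .
\ee
Suppose that $NP\to0$ along a sequence $g\to0$. Then $s\to0$, because $s^2\le2NP$. As $\eta$ is bounded, we would get $H\to0$, which is a contradiction. Thus
\be\label{growth}
P\neq\kappa G\quad\Longrightarrow\quad\liminf_{g\to0}\,g^2MP>0 .
\ee
\emph{If $Z>0$ and $P$ is bounded at the core, the constraint $P=\kappa G$ is necessary for self-duality.}

We can also see where the model of Refs.~\cite{ABLMM,FPGA} fits. If point charges are allowed at the zeros, the argument of Sec.~\ref{procedure} still gives $\Dv=\nu\al$, but the constant $\nu$ may be nonzero. It can be removed, because Eqs.~\eqref{eom} and the stress tensor are invariant on $\Omega$ under
\be
\kappa\to\kappa+2\nu,\qquad s\to s-\nu,\qquad \Dv\to\Dv-\nu\al,
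\ee
with $Z$, $M$ and $V$ fixed. The model of Ref.~\cite{ABLMM} has $G=0$, $2NZ=\kappa^2\ell(\ell+1)$ and $\nu=\kappa\ell$, where $\ell$ is a parameter. The transformed couplings are
\be
\tilde\kappa=\kappa(2\ell+1),\qquad \tilde G=\frac{\kappa\ell}{2N},\qquad \tilde P=\frac{\kappa^2\ell(2\ell+1)}{2N}=\tilde\kappa\tilde G .
\ee
So that model is equivalent to a member of the first case.

\subsection{SECOND CASE}\label{second}

We now take $Z\equiv0$, which is the second constraint of Ref.~\cite{ABMM}. Here Eqs.~\eqref{stressless} give $\nabla g=\pm g\al$ and $Nh^2=V$ at each point. Choose a disc on which $\nabla g\neq0$ and, by charge conjugation, take the upper sign. By Amp\`ere's law, $h$ cannot vanish identically there. On a smaller disc we thus have $h=\eta(g)$, with $N\eta^2=V$, and Amp\`ere's law becomes
\be\label{ode2}
\kappa f\eta_g+\tfrac12\kappa f_g\eta=-2gM,\qquad\text{so that}\qquad(\kappa f\eta^2)_g=-4gM\eta .
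\ee
The second equation gives $\eta=-(\kappa fV/N)_g/(4gM)$. This extends $\eta$ analytically to $I\cup\{v\}$, where Eq.~\eqref{ode2} and $N\eta^2=V$ continue to hold.

In particular $\eta(v)=0$. By Eq.~\eqref{ode2}, this zero is simple and $f(v)\neq0$. Integrating, we get
\be
\kappa f\eta^2=4\int_g^vd\bar g\,\bar gM\eta .
\ee
If $\eta$ had a zero in $(0,v)$, this identity would fail at the largest one. Hence the right side does not vanish in $(0,v)$, and neither does $f$. Since $f\to1$ at the core, we conclude that $f>0$. Equation \eqref{ode2} then gives
\be\label{eta2}
\eta=\frac{2}{\kappa\sqrt f}\int_g^vd\bar g\,\frac{\bar gM}{\sqrt f}.
\ee
This proves that Eq.~\eqref{main2} is necessary. The potential is the one obtained in Ref.~\cite{ABMM}, where the corresponding energy bound can also be found.

Conversely, assume Eq.~\eqref{main2}, and set $\al=\nabla\ln g$ and $h=\eta(g)$. The stress vanishes and Amp\`ere's law holds. Gauss' law reads $\kappa\sqrt f\,\nabla\cdot(\sqrt f\al)=-2N\eta$. It takes the form \eqref{taubes} if we use
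\be
u=-\int_g^v\frac{d\bar g}{\bar g}\sqrt f,\qquad b=\frac{2N\eta}{\kappa\sqrt f}.
\ee
This function $b$ has all the properties required in Sec.~\ref{bound}, so a solution exists for all $x_j$ and positive $n_j$. Near a zero, $f=1+O(g^2)$ and $g=O(r_j^{n_j})$. Thus $\al=\nabla u/\sqrt f$ and $\Dv=s\al$ obey Eq.~\eqref{core}. Equation \eqref{scalar} follows from momentum conservation as before. The energy density is $\rho=-\nabla\cdot(\kappa\sqrt f\,\eta\nabla u)$, which gives the finite energy ${\cal E}=4\pi n\int_0^vdg\,gM/\sqrt f$. This completes the proof of the result stated at the beginning of the section.

In this case the magnetic field differs from $b$. It is given by
\be
B=\frac{b}{\sqrt f}+\frac{gf_g}{2f}\,|\al|^2 ,
\ee
and is positive on $\Omega$ if $f_g\geq0$. Suppose instead that $M$ and $G$ are $C^1$ functions of $g^2$ at the core, with $M(0)>0$ and $\kappa G(0)>0$. The first term is $O(g^2)$, so the second one dominates near each zero:
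\be
B=-\frac{4M(0)G(0)}{\kappa}\,\frac{n_j^2g^2}{r_j^2}\,\big(1+o(1)\big).
\ee
The magnetic field is then negative around every zero, although the total flux is $2\pi n>0$. This proves, for arbitrary multivortices, the inversion observed in the radial examples of Ref.~\cite{ABMM}. By Eq.~\eqref{noinv}, the effect requires the cancellation of the Maxwell term.

\subsection{THIRD CASE}\label{third}

We finally consider $Z>0$ and $P\neq\kappa G$, so that $H$ has no zero for $u<0$. The constraint can be solved completely if we regard the couplings as the unknowns. From $s=Z\eta'$ we have $H=Z(b+\eta\eta')$. Equations \eqref{reduced} and \eqref{Heq} give
\be
(H\eta)'=\frac HZ\left(-\frac{2N\eta}{b}+s\right)=-\frac{\kappa H}{Z}=-\kappa\,(b+\eta\eta').
\ee
Since $H$ and $\eta$ vanish at $u=0$, we obtain the first integral
\be\label{integral}
H\eta=\kappa\left(W-\tfrac12\eta^2\right),
\ee
with $W$ as in Eq.~\eqref{W}. Using Eq.~\eqref{Heq} once more, we find
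\be\label{param}
Z=\frac{H}{b+\eta\eta'},\qquad s=Z\eta',\qquad N=-\frac{bH'}{2(b+\eta\eta')} .
\ee
The functions in the Lagrange density are then
\be\label{couplings}
G=-\frac{s}{2N},\qquad P=Z+\frac{s^2}{2N},\qquad M=\frac{N}{g^2},\qquad V=\tfrac12\,b\,(H+\kappa\eta),\qquad \ln\frac gv=-\int_u^0d\bar u\sqrt{\frac PZ}.
\ee

Conversely, choose $b(u)$, positive for $u<0$, and $\eta(u)$, and let $H$ obey Eq.~\eqref{integral}, with all three functions vanishing at $u=0$. Define the couplings by Eqs.~\eqref{param} and \eqref{couplings}, and suppose that $Z>0$, $N>0$, and that (A1) and (A2) hold. With $R=b+\eta\eta'$, Eq.~\eqref{integral} gives $\kappa R+H\eta'+H'\eta=0$. Hence $H=Zb+s\eta$, and
\begin{subequations}
\begin{align}
(\kappa+s)b-2N\eta&=\frac bR\left(\kappa R+H\eta'+H'\eta\right)=0,\\
H'+(\kappa+s)\eta'+2N&=H'-\frac{H'\eta\eta'}{R}-\frac{H'b}{R}=0 .
\end{align}
\end{subequations}
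These relations and $s=Z\eta'$ are Eqs.~\eqref{reduced}, with $Y=H+\kappa\eta$. They imply Eqs.~\eqref{main}, so the model is self-dual.

Equations \eqref{integral}--\eqref{couplings} are therefore the general solution of the constraint for $P\neq\kappa G$. Like each of the other two cases, it contains two free functions. In the first case $H=0$, and Eq.~\eqref{integral} ties the electric potential to the magnetic field through $\eta^2=2W$. Here the two can be chosen independently, subject only to inequalities and regularity.

We illustrate this with models whose vortices obey the equation of the pure Chern-Simons theory. Let $\kappa>0$ and $t=e^{2u}$. Given a polynomial $p(t)$ and a number $\epsilon>0$, take
\be
b=2t(1-t),\qquad \eta=\epsilon\,(1-t)\,y(t),\qquad y(t)=\frac{1}{1-t}\int_t^1d\tau\,\tau\,p(\tau).
\ee
Note that $y$ is also a polynomial. We require
\be\label{cond}
y>0\quad\text{and}\quad 2y>tp\qquad\text{for }0\le t\le1 .
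\ee
For small $\epsilon$, the polynomials
\be
c_1=1-\epsilon^2y^2,\qquad c_2=1-\epsilon^2tpy,\qquad c_3=2y-tp\,(1+\epsilon^2y^2)
\ee
are then positive on $[0,1]$. We have $W=(1-t)^2/2$ and $\eta'=-2\epsilon t^2p$, so that
\be
H=\frac{\kappa(1-t)c_1}{2\epsilon y},\qquad H'=-\frac{\kappa tc_3}{\epsilon y^2},\qquad b+\eta\eta'=2t(1-t)c_2 .
\ee
Equations \eqref{param} and \eqref{couplings} become
\be\label{example}
\begin{gathered}
Z=\frac{\kappa c_1}{4\epsilon\,t\,y\,c_2},\qquad N=\frac{\kappa\,t\,c_3}{2\epsilon\,y^2c_2},\qquad G=\frac{\epsilon\,p\,y\,c_1}{2c_3},\qquad \frac PZ=1+\frac{\epsilon^2t^2p^2y\,c_1}{c_3},\\
V=\frac{\kappa\,t(1-t)^2\left(1+\epsilon^2y^2\right)}{2\epsilon y},\qquad g^2=v^2t\,\exp\left[-\int_t^1\frac{d\tau}{\tau}\left(\sqrt{\frac PZ}-1\right)\right].
\end{gathered}
\ee
Since $P/Z=1+O(t^2)$, the function $g^2(t)$ is analytic on $[0,1]$, with positive derivative. So $M$, $G$, $V$ and $g^2P$ are analytic functions of $g^2$ on $[0,v^2]$, with $M>0$. Assumptions (A1) and (A2) hold, and $P$ grows as $1/g^2$ at the core, in agreement with Eq.~\eqref{growth}. Moreover,
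\be
Z>0\qquad\text{and}\qquad P-\kappa G=\frac{\kappa c_1}{4\epsilon\,t\,y}>0 ,
\ee
so these models satisfy neither of the constraints of Ref.~\cite{ABMM}.

The simplest choice is $p=2$, for which $y=1+t$ and any $0<\epsilon<1/2$ is allowed. The vortices have $A_0=\epsilon(1-t^2)$ and energy ${\cal E}=\pi\kappa n\,(\epsilon+1/\epsilon)$.

To see a new effect, fix an integer $m\geq1$ and take
\be
p(t)=\prod_{i=1}^m(t-t_i).
\ee
If all the $t_i$ vanish, then $y=(1+t+\dots+t^{m+1})/(m+2)$. In this situation $y>0$ and $y\ge t^{m+1}=tp$, so Eq.~\eqref{cond} holds. By continuity, it still holds for small $0<t_1<\dots<t_m$. The electric field is
\be
\Ev=\epsilon\,t\,p(t)\,\nabla t .
\ee
In the rotationally symmetric vortex of Sec.~\ref{bound}, $t$ increases strictly from $0$ to $1$. So the electric field reverses on exactly $m$ concentric circles, for every winding number. The magnetic field $B=2t(1-t)$ stays positive, and its profile does not depend on $m$.

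\section{Conclusion}\label{end}

We have determined all the models of the form \eqref{lag} that, under assumptions (A1) and (A2), support a continuum of stressless multivortices. The first order equations were deduced from the stressless condition, with no ansatz for the fields or for the energy bound. There are exactly three cases: $P=\kappa G$, $Z\equiv0$, and the family in Eqs.~\eqref{integral}--\eqref{couplings}. The first two are those of Ref.~\cite{ABMM}, and they exhaust the possibilities when $P$ is bounded at the core. In all three, vortices exist for arbitrary positions and positive winding numbers.

The cases are distinguished by their electromagnetic structure. Flux inversion is confined to the second one, in which the Maxwell term cancels. The electric potential is a monotonic function of $|\varphi|$ in the first one. In the third one it is a free function, and the electric field can reverse any number of times in the presence of a positive Maxwell term.

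Some questions remain open. We have not proved that the zeros determine the solution uniquely, and we have not classified isolated stressless solutions, such as a single radial vortex in a model that is not self-dual. Nontopological solutions, vacua with $M(v)=0$, and models in which $Z$ has isolated zeros in $I$ also lie outside our assumptions. It would be of interest to treat these situations, and to look for a supersymmetric origin of the third case.

\end{document}
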